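\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\O{\mathcal O}

\begin{document}

\title[Norms of indecomposable quadratic integers]{Norms of indecomposable quadratic integers without continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Tinkov\'a and Voutier showed that the norm of an indecomposable integer in $\Q(\sqrt{D})$ can exceed the bound conjectured by Jang and Kim by no more than an explicit multiple of $\sqrt{D}$. We give a short, self-contained proof of their theorem, with an error term four times smaller. A single division with remainder takes the place of the theory of continued fractions. One further step gains another factor of two and proves the bound that Tinkov\'a and Voutier conjectured.
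\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field with ring of integers $\O_{K}$. A totally positive element of $\O_{K}$ is \emph{indecomposable} if it is not the sum of two totally positive elements of $\O_{K}$. These elements additively generate all the totally positive integers, and so they are a natural tool for studying representations by positive definite quadratic forms. They appear in this role in the work of Siegel \cite{Si} and of Blomer and Kala \cite{BK}; see \cite{Ka2} for a survey.

For real quadratic fields, Dress and Scharlau \cite{DS} identified the indecomposable integers with certain semi-convergents of a periodic continued fraction, and used this to bound their norms. Jang and Kim sharpened the bound as follows.

\begin{theorem}[\cite{JK} Theorem~5]
\label{thm:jk}
Let $K=\Q(\sqrt{D})$ with $D>1$ squarefree, and let $N$ be the least positive integer for which $\O_{K}$ has an element of norm $-N$. Every indecomposable $\alpha\in\O_{K}$ satisfies
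\[
N(\alpha)\leq
\begin{cases}
\dfrac{D-1}{4N} & \text{if $D\equiv 1 \bmod 4$},\\[3mm]
\dfrac{D}{N} & \text{if $D\equiv 2,3 \bmod 4$}.
\end{cases}
\]
\end{theorem}

They conjectured that both numerators can be replaced by $D-a^{2}$, where $a$ is the least nonnegative square root of $D$ modulo $N$. Kala \cite{Ka} found a counterexample. Tinkov\'a and Voutier \cite{TV} found many more, adjusted the definition of $a$ for $D\equiv 1\bmod 4$, and limited the amount by which the conjecture can fail.

\begin{theorem}[\cite{TV} Theorem~4]
\label{thm:tv}
With the notation of Theorem~$\ref{thm:jk}$, write $a$ for the least nonnegative square root of $D$ modulo $4N$ when $D\equiv 1\bmod 4$, and modulo $N$ when $D\equiv 2,3\bmod 4$. Every indecomposable $\alpha\in\O_{K}$ satisfies
\[
N(\alpha)<
\begin{cases}
\dfrac{D-a^{2}}{4N}+\sqrt{D} & \text{if $D\equiv 1 \bmod 4$},\\[3mm]
\dfrac{D-a^{2}}{N}+2\sqrt{D} & \text{if $D\equiv 2,3 \bmod 4$}.
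\end{cases}
\]
\end{theorem}

The proof in \cite{TV} starts from the classification of Dress and Scharlau. It estimates the norms of the convergents, locates the largest norm in each block of semi-convergents, bounds that norm from both sides in three separate cases, and then compares different blocks.

Our aim is to prove Theorem~\ref{thm:tv} directly from the definition of an indecomposable integer. All we need to know about such an integer is that it forms a basis of $\O_{K}$ together with an element whose norm lies between $-\sqrt{\Delta}$ and $0$, where $\Delta$ is the discriminant of $K$. This follows from one division with remainder. Computing the discriminant in that basis then gives Theorem~\ref{thm:tv} with its error terms divided by $4$, and Theorem~\ref{thm:jk} as well. None of the results cited here is used in the proofs.

A more careful choice of the second basis element gives the following bound, which is Conjecture~3 of \cite{TV}. This refinement is not needed for Theorem~\ref{thm:tv}.

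\begin{theorem}
\label{thm:sharp}
With the notation of Theorem~$\ref{thm:tv}$, every indecomposable $\alpha\in\O_{K}$ satisfies
\[
N(\alpha)<
\begin{cases}
\dfrac{D-a^{2}}{4N}+\dfrac{\sqrt{D}}{8} & \text{if $D\equiv 1 \bmod 4$},\\[3mm]
\dfrac{D-a^{2}}{N}+\dfrac{\sqrt{D}}{4} & \text{if $D\equiv 2,3 \bmod 4$}.
\end{cases}
\]
\end{theorem}

The idea of pairing $\alpha$ with an element of negative norm is due to Jang and Kim. Their norm formula (see \cite[Theorem~2(a)]{Ka}) is the identity \eqref{eq:disc} below, applied to a semi-convergent and an adjacent convergent. The substitutions $\beta\mapsto\pm\beta+k\alpha$ that we use instead of continued fractions come from the classical reduction theory of binary quadratic forms. In the language of Conway \cite{Co}, we use the fact that an indecomposable integer borders the river of the norm form.

Continued fractions have been avoided in this subject before: Kala and Yatsyna \cite{KY} used Minkowski's theorem to prove $N(\alpha)\leq\Delta$ in every totally real field. Recently, Man, Pezlar and Yatsyna \cite{MPY} bounded the norms of signed indecomposable integers by a geometric argument, and they also improved the bound of Theorem~\ref{thm:tv}. The full text of their preprint was not available to us. We therefore cannot compare our proof or constants with theirs, and we claim no priority for the statement of Theorem~\ref{thm:sharp}.

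Section~\ref{sec:pre} fixes notation that covers all congruence classes of $D$ at once. The basis is constructed in Section~\ref{sec:basis}, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:pre}

We regard $K=\Q(\sqrt{D})$ as a subfield of $\R$. The conjugate of $\alpha\in K$ is written $\alpha'$, so that $N(\alpha)=\alpha\alpha'$ and $\Tr(\alpha)=\alpha+\alpha'$, and $\alpha$ is totally positive when $\alpha,\alpha'>0$. We have $\O_{K}=\Z+\Z\delta$ and $\Delta=(\delta-\delta')^{2}$, where
\[
(\delta,\Delta)=
\begin{cases}
\bigl((1+\sqrt{D})/2,\ D\bigr) & \text{if $D\equiv 1\bmod 4$},\\[1mm]
\bigl(\sqrt{D},\ 4D\bigr) & \text{if $D\equiv 2,3\bmod 4$}.
\end{cases}
\]

By a \emph{basis} we mean a $\Z$-basis of $\O_{K}$. Two elements $\alpha=p+q\delta$ and $\beta=r+s\delta$ of $\O_{K}$ form a basis exactly when $ps-qr=\pm1$. Hence $\alpha$ belongs to a basis whenever it is \emph{primitive}, that is, whenever $\gcd(p,q)=1$. Since $\alpha'\beta-\alpha\beta'=(ps-qr)(\delta-\delta')$, every basis satisfies
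\begin{equation}
\label{eq:disc}
\Delta=(\alpha'\beta-\alpha\beta')^{2}=\Tr(\alpha\beta')^{2}-4N(\alpha)N(\beta).
\end{equation}

\begin{lemma}
\label{lem:b}
The congruence $x^{2}\equiv\Delta\bmod 4N$ is solvable, and its least nonnegative solution $b$ satisfies $b\leq N$.
\end{lemma}

\begin{proof}
An element of norm $-N$ is primitive, by the minimality of $N$. Applying \eqref{eq:disc} to a basis containing it gives a solution. The set of solutions is preserved by $x\mapsto -x$ and $x\mapsto x\pm2N$, so it meets $[0,N]$.
\end{proof}

If $D\equiv1\bmod 4$, then $b=a$. If $D\equiv2,3\bmod 4$, the solutions are the integers $2y$ with $y^{2}\equiv D\bmod N$, and so $b=2a$. In both cases, the main term in Theorems~\ref{thm:tv} and~\ref{thm:sharp} is $U=(\Delta-b^{2})/(4N)$, and the two theorems assert that
\[
N(\alpha)<U+\sqrt{\Delta}
\qquad\text{and}\qquad
N(\alpha)<U+\frac{\sqrt{\Delta}}{8},
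\]
respectively. By Lemma~\ref{lem:b},
\begin{equation}
\label{eq:U}
U\geq\frac{\Delta}{4N}-\frac{N}{4}.
\end{equation}

\section{Bases containing an indecomposable integer}
\label{sec:basis}

The next proposition is the only place where indecomposability is used.

\begin{prop}
\label{prop:basis}
If $\alpha$ is indecomposable, then there is a basis $\alpha,\beta$ with
\[
-\sqrt{\Delta}<N(\beta)<0.
\]
\end{prop}

\begin{proof}
The element $\alpha$ is primitive, since $\alpha=k\gamma$ with $\gamma\in\O_{K}$ and an integer $k\geq2$ would give the decomposition $\alpha=\gamma+(k-1)\gamma$. So there is a basis $\alpha,\beta$. As $\beta/\alpha$ is irrational, replacing $\beta$ by $\beta-\lfloor\beta/\alpha\rfloor\alpha$ makes $0<\beta<\alpha$.

Now $\beta$ and $\alpha-\beta$ both lie in $(0,\alpha)$, and each forms a basis with $\alpha$. Their sum is indecomposable, so one of them has a negative conjugate. We may assume that it is $\beta$. Then $N(\beta)<0$, and \eqref{eq:disc} gives
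\[
\sqrt{\Delta}=\alpha'\beta+\alpha|\beta'|>\beta|\beta'|=|N(\beta)|.\qedhere
\]
\end{proof}

\section{Theorems~\ref{thm:tv} and~\ref{thm:sharp}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:tv}}

Let $\alpha$ be indecomposable and take $\beta$ from Proposition~\ref{prop:basis}. Then $N\leq|N(\beta)|<\sqrt{\Delta}$. Hence \eqref{eq:disc} and \eqref{eq:U} yield
\[
N(\alpha)=\frac{\Delta-\Tr(\alpha\beta')^{2}}{4|N(\beta)|}
\leq\frac{\Delta}{4N}
\leq U+\frac{N}{4}
<U+\frac{\sqrt{\Delta}}{4}.
\]
This proves Theorem~\ref{thm:tv}, with a quarter of the stated error term. \qed

\medskip

The same line proves Theorem~\ref{thm:jk}, because \eqref{eq:disc} forces $\Tr(\alpha\beta')$ to be odd when $D\equiv1\bmod4$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\alpha$ be indecomposable. By Proposition~\ref{prop:basis}, some elements of negative norm form a basis with $\alpha$. Among all of them, choose $\beta$ with $|N(\beta)|$ minimal, and put
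\[
A=N(\alpha),\qquad B=\Tr(\alpha\beta'),\qquad C=-N(\beta).
\]
Then $A>0$ and $C\geq N$. After changing the sign of $\beta$ if necessary, we also have $B\geq0$. By \eqref{eq:disc}, $\Delta=B^{2}+4AC$, and by \eqref{eq:U}, $U\geq\Delta/(4C)-C/4$. Therefore
\begin{equation}
\label{eq:excess}
A-U\leq\frac{\Delta-B^{2}}{4C}-\frac{\Delta-C^{2}}{4C}=\frac{C}{4}-\frac{B^{2}}{4C}.
\end{equation}

Suppose first that $C\leq A$. Then $\Delta\geq4C^{2}$, and the inequality is strict because $\Delta$ is not a square. So $A-U\leq C/4<\sqrt{\Delta}/8$.

Suppose now that $C>A$. Each of $\beta\pm\alpha$ forms a basis with $\alpha$. Their norms
\[
N(\beta\pm\alpha)=A\pm B-C
\]
are nonzero, and by the choice of $\beta$ neither lies in $(-C,0)$. Since $A+B-C>-C$, we must have $A+B-C>0$. Since $A-B-C<0$, we must have $A-B-C\leq-C$. Thus
\[
C-B<A\leq B.
\]
It follows that $B>C/2$ and that $\Delta>B^{2}+4(C-B)C=(2C-B)^{2}$. Inserting these two inequalities into \eqref{eq:excess}, we obtain
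\[
A-U\leq\frac{C}{4}-\frac{B^{2}}{4C}<\frac{2C-B}{8}<\frac{\sqrt{\Delta}}{8},
\]
as required. \qed

\end{document}
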